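# Level spacings of every order from uncorrelated periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the truncated trace formula in the semiclassical quantization condition by a monotone counting function, obtained from a least-squares fit to a power of the dynamical zeta function. This gives a periodic-orbit formula for spacings with $k$ intermediate levels. When fed with exact traces, the new condition returns the exact spectrum. When fed with orbits whose actions are independent, it provably yields the spacing distributions of the Gaussian orthogonal ensemble for every $k\ge0$ and at all distances. The error decays as a power of the cut-off time in units of the Heisenberg time. The symplectic class is treated in the same way, and the unitary class as a limit.

---

Levels of classically chaotic systems are expected to follow random matrix theory (RMT) [1], and the trace formula [2] is the main tool for explaining why. Berry's diagonal approximation [3], combined with a classical sum rule [4], treats the actions of different orbits as uncorrelated. Bogomolny and Keating [5] extended its reach by inserting the truncated trace formula into a quantization condition [6]. In this way Keppeler [7] obtained a periodic-orbit formula for spacings with $k$ intermediate levels. His evaluation agrees with RMT for large $k$ [8], but it fails for small $k$, and for chaotic systems the formula does not resolve distances below the mean spacing.

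Later work has concentrated on correlation functions. Without time-reversal symmetry, a resummed diagonal approximation gives all of them [9]. With this symmetry, correlated orbit pairs [10] give the two-point function [11] and the leading orders of some higher ones [12]. These calculations are formal, and they do not give the spacing distribution of the Gaussian orthogonal ensemble (GOE). Here we keep the actions uncorrelated and change the quantization condition. We prove that the GOE distributions then emerge for every $k$, including nearest neighbors.

We work with quantum maps. Let $U$ be a unitary $N\times N$ matrix with eigenvalues $e^{-i\theta_j}$, Kramers pairs being counted once. The Heisenberg time is $N$. For $Z(z)=\det(1-zU)$ the trace formula reads

$$\log Z(z)\sim-\sum_\gamma\sum_{r\ge1}\frac{A_{\gamma r}}{r}\,e^{ir\varphi_\gamma}z^{rT_\gamma}.\tag{1}$$

Here $\gamma$ is a primitive orbit with period $T_\gamma$ and phase $\varphi_\gamma=S_\gamma/\hbar$. Time-reversed partners with equal action are merged into one term. We damp orbits longer than $T$ by setting $Z_T(z)=Z(\rho z)$ with $\rho=e^{-1/T}$. The condition of [5–7] places the levels where

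$$N_T(\theta)=\frac{N\theta}{2\pi}-\frac1\pi\operatorname{Im}\log Z_T(e^{i\theta})\tag{2}$$

is, up to a constant, a half-integer. For uncorrelated actions, $N_T'$ fluctuates by an amount of order $T$ around $N/2\pi$. Raising $T$ beyond $N$ therefore creates spurious levels.

Our remedy uses standard facts about orthogonal polynomials on the unit circle [13]. Let $\langle\cdots\rangle$ be the average over $\theta$, with $z=e^{i\theta}$. For a measure $\nu$ of infinite support, put

$$\lambda_j(\nu)=\min\Big\{\int|P|^2d\nu:\ \deg P\le j,\ P(0)=1\Big\}.$$

The minimizer $\Phi_j^*$ has no zeros in the closed disc. Together with the monic orthogonal polynomial $\Phi_j$, it obeys

$$\Phi_{j+1}=z\Phi_j-\bar\alpha_j\Phi_j^*,\qquad\Phi_{j+1}^*=\Phi_j^*-\alpha_jz\Phi_j,\qquad\lambda_{j+1}=(1-|\alpha_j|^2)\lambda_j,\tag{3}$$

where $|\alpha_j|<1$ are the Verblunsky coefficients. The Bernstein–Szegő formula and the mean value property give, for every competitor $P$,

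$$\int|P|^2d\nu-\lambda_j=\lambda_j\big\langle|P/\Phi_j^*-1|^2\big\rangle.\tag{4}$$

Finally, $B_n=z\Phi_{n-1}/\Phi^*_{n-1}$ is a Blaschke product of degree $n$. Its phase $\Psi_n(\theta)=n\theta-2\operatorname{Im}\log\Phi_{n-1}^*(e^{i\theta})$ is thus strictly increasing.

We apply this to $d\nu\propto|Z_T|^{-2a}d\theta$, with $n=N/q$ and the following parameters.

| class | $\beta$ | $q$ | $a$ |
|---|---|---|---|
| orthogonal ($N$ even) | 1 | 2 | $1/2$ |
| symplectic | 4 | 1 | $1$ |
| unitary | 2 | 1 | in $[1/2,1)$, close to 1 |

Then $\Phi^*_{n-1}$ is the least-squares fit that minimizes $\langle|P/Z_T^a-1|^2\rangle$. The new counting function is

$$\mathcal N_T(\theta)=\frac{q}{2\pi}\Psi_n(\theta)=\frac{N\theta}{2\pi}-\frac q\pi\operatorname{Im}\log\Phi^*_{n-1}(e^{i\theta}).$$

For $a=1/q$ it reduces to (2) when $N\to\infty$ with $Z_T$ fixed, because then $\Phi_{n-1}^*\to Z_T^a$. We define the levels by

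$$\begin{aligned}q=1:&\quad\Psi_n(\theta)\in\eta+2\pi\mathbb Z,&&e^{i\eta}=(-1)^{N+1}\,\overline{\det U},\\ q=2:&\quad\cos(\Psi_n(\theta)-\eta)=\operatorname{Re}(\alpha_{n-1}e^{i\eta}),&&e^{2i\eta}=\overline{\det U}.\end{aligned}\tag{5}$$

For every $T$ this produces exactly $N$ distinct levels. In statistical statements we take $\eta$ to be uniform and independent of the orbits.

Let $I(k,s;T)$ be the fraction of levels with $\theta_{j+k+1}-\theta_j\le h:=2\pi s/N$, averaged over $\eta$. For any $N$ points on the circle, let $\mathsf n(\theta)$ be their number in $(\theta,\theta+h]$. Counting for which $\theta$ a given point is among the first $k+1$ in this arc gives

$$G:=\big\langle\min(\mathsf n,k+1)\big\rangle=\frac1{2\pi}\sum_j\min(\theta_{j+k+1}-\theta_j,\,h).\tag{6}$$

Hence the $\eta$-average of $G$ is $J(s):=\int_0^s(1-I(k,s';T))\,ds'$.

Write $\Delta f=f(\theta+h)-f(\theta)$. If the levels solve $\Psi_n\in\eta+(2\pi/q)\mathbb Z$, then

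$$\mathsf n=\lfloor\Delta\mathcal N_T+\upsilon\rfloor,\tag{7}$$

with $\upsilon$ uniform on $[0,1)$ and independent of $h$. The $\eta$-average of $\min(\mathsf n,k+1)$ is then $\min(\Delta\mathcal N_T,k+1)$.

For $q=2$, the levels instead solve $\Psi_n\in\eta\pm\omega/2+2\pi\mathbb Z$, where $|\omega-\pi|\le\pi|\alpha_{n-1}|$. Suppose more generally that $|\omega-\pi|\le\omega_0$, with $\omega_0$ independent of $\eta$. Replacing $\omega$ by $\pi$ changes the count at an endpoint of the arc by at most one, and only if $\Psi_n-\eta$ is there within $\omega_0/2$ of $\pi/2+\pi\mathbb Z$. The mean absolute change of $\mathsf n$ is therefore at most $2\omega_0/\pi$. We obtain the periodic-orbit formula

$$J(s)=\big\langle\min(\Delta\mathcal N_T,\,k+1)\big\rangle+\mathcal E,\tag{8}$$

with $\mathcal E=0$ for $q=1$ and $|\mathcal E|\le2|\alpha_{n-1}|$ for $q=2$.

As a first test, we insert exact traces.

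**Theorem 1.** *If $U$ has simple spectrum and $Z(z)=\det(1-zU)$, the levels (5) converge to the $\theta_j$ as $T\to\infty$.*

*Proof.* Put $z_j=e^{i\theta_j}$, in cyclic order. Since $2a\ge1$, the normalized weight converges to $\nu_0\propto\sum_j|Z'(z_j)|^{-2a}\delta_{z_j}$. The coefficients $\alpha_0,\dots,\alpha_{n-1}$ converge with it, so it suffices to apply (5) to $\nu_0$.

If a measure has exactly $n$ atoms, they are the zeros of $\Phi_n$. By (3) they solve $B_n=\bar\alpha_{n-1}$, and $\bar\alpha_{n-1}$ is $(-1)^{n+1}$ times their product. This settles $q=1$.

For $q=2$, use Lagrange's identity $\sum_jz_j^l/Z'(z_j)=0$ for $0\le l\le N-2$. Up to a constant factor, $e^{-in\theta}Z(e^{i\theta})$ is real and changes sign at each zero. Hence $z_j^{n-1}/Z'(z_j)\propto(-1)^j/|Z'(z_j)|$. The restrictions of $\nu_0$ to even and to odd $j$ therefore have equal moments up to order $n-1$, and they share $B_n$ with $\nu_0$.

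Their supports are two level sets of $B_n$. The two values have product $\prod_jz_j=e^{2i\eta}$, so they are $e^{i(\eta\pm\omega/2)}$ for some $\omega$. Since $\bar\alpha_{n-1}=\lambda_{n-1}^{-1}\int z\Phi_{n-1}d\nu$, the coefficient $\bar\alpha_{n-1}$ of $\nu_0$ is their mean, $e^{i\eta}\cos(\omega/2)$. This is (5). ∎

We now evaluate (8) for uncorrelated actions. We define $Z$ by the right side of (1), ordered by powers of $z$, with *independent uniform phases* $\varphi_\gamma$. This is a precise form of the diagonal approximation. The amplitudes are fixed, with finitely many orbits of each period. For $g=2/\beta$ and some $c_0>0$ they are to satisfy

$$\sum_{T_\gamma=m}|A_{\gamma1}|^2=\frac gm+O(e^{-c_0m}),\qquad\max_{T_\gamma=m}|A_{\gamma1}|\le Ce^{-c_0m},\qquad\sum_{T_\gamma=m}|A_{\gamma r}|^2\le Ce^{-c_0(r-1)m}.\tag{9}$$

The first condition is the sum rule [4], and the other two express hyperbolicity. Short orbits are arbitrary.

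Let $\mathrm{Sine}_\beta$ be the local limit, at unit density, of the circular ensemble with weight $\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta$ [14]. For $\beta=1,2,4$ it is the bulk limit of the corresponding Gaussian ensemble. Let $I_\beta(k,s)$ be its integrated spacing distribution, and let $\mathbb E$ denote the average over the phases.

**Theorem 2.** *Assume (9), and let $T=T(N)\ge\tau N$ with $\tau\ge1$. In the orthogonal and symplectic classes, for all $k\ge0$ and $s>0$,*

$$\limsup_{N\to\infty}\ \mathbb E\,\big|I(k,s;T)-I_\beta(k,s)\big|\le C_k\,\tau^{-1/64},\tag{10}$$

*where $C_k$ depends only on $k$. If $T/N\to\infty$, the unfolded levels seen from a uniformly random point converge in law to $\mathrm{Sine}_\beta$. In the unitary class, the left side of (10) tends to zero when first $\tau\to\infty$ and then $a\uparrow1$.*

We have not optimized the exponent. The proof compares $\nu$ with a Gaussian multiplicative chaos. Put $\sigma=ga^2$. Then $\sigma=1/2$ in both time-reversal invariant classes, and $\sigma=a^2<1$ in the unitary class. For independent circular complex Gaussians $\xi_m$ with $\mathbb E|\xi_m|^2=g/m$, set

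$$d\mu_\rho=(1-\rho^2)^\sigma\exp\Big(2a\operatorname{Re}\sum_{m\ge1}\xi_m\rho^mz^m\Big)\frac{d\theta}{2\pi}.$$

As $\rho\to1$, its integrals against smooth functions converge in $L^1$ to those of a random measure $\mu$. We use the following results of Chhaibi and Najnudel [15], valid for $\sigma<1$.

(a) The Verblunsky coefficients of $\mu$ are independent and rotation invariant, with $\mathbb P(|\alpha_j|^2>x)=(1-x)^{b_j}$ and $b_j=(j+1)/\sigma$.

(b) The total mass of $\mu$ is $\prod_{j\ge0}(1-|\alpha_j|^2)^{-1}(1-1/b_j)$.

(c) For coefficients with the law (a), $\Phi_j^*$ converges almost surely inside the disc to a limit $\Phi_\infty^*$. The measure $(1-\rho^2)^\sigma|\Phi_\infty^*(\rho z)|^{-2}d\theta/2\pi$ has the law of $\mu_\rho$.

Put $\kappa_n=\prod_{j<n}(1-1/b_j)\asymp(n+1)^{-\sigma}$. By (3) and (b), $\lambda_n(\mu)/\kappa_n$ is a product over $j\ge n$ of independent factors with mean 1 and variance $O(j^{-2})$. Hence

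$$\lambda_n(\mu)/\kappa_n\to1\quad\text{in }L^1.\tag{11}$$

Our first lemma explains the choice $q=2$. With $a=1$, the orthogonal class would have $\sigma=2$, where $\mu_\rho$ degenerates. Taking $a=1/2$ yields symplectic level sets, and two of them interlace to form an orthogonal spectrum. The first statement below is due to Killip and Nenciu [16]. The second is a form of the Mehta–Dyson theorem [17], obtained by the rank-one calculation of Forrester and Rains [18].

**Lemma 1.** *Build $B_n$ from $\mu$, and let $\eta$ be independent and uniform. The solutions of $B_n=e^{i\eta}$ form the circular ensemble of index $2/\sigma$. Let $\sigma=1/2$, and let $\omega\in(0,2\pi)$ be independent with density proportional to $\sin^{2n-1}(\omega/2)$. Then these solutions and those of $B_n=e^{i(\eta+\omega)}$ together form the circular orthogonal ensemble of $2n$ points.*

*Proof.* Write

$$\frac{1+e^{-i\eta}B_n(z)}{1-e^{-i\eta}B_n(z)}=\sum_{j=1}^nw_j\frac{e^{i\theta_j}+z}{e^{i\theta_j}-z},\qquad\sum_jw_j=1.$$

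By (3) and Geronimus' theorem [13], the measure $\sum_j w_j\delta_{\theta_j}$ has Verblunsky coefficients $e^{-i\eta}(-\bar\alpha_{n-2},\dots,-\bar\alpha_0,1)$. For this law, [16, Prop. 4.2] gives $(\theta,w)$ the density $\mathcal D(\theta)^{2/\sigma}\prod_jw_j^{1/\sigma-1}$, up to a constant. Here $\mathcal D(\theta)=\prod_{j<l}|\sin\frac{\theta_j-\theta_l}2|$. This proves the first statement.

The second set consists of interlacing points $\theta_j'\in(\theta_j,\theta_{j+1})$. With $S=\sin(\omega/2)$ and $v_j=Sw_j$, they are determined by

$$\cos\frac\omega2-\sum_jv_j\cot\frac{\theta-\theta_j}2=\prod_l\frac{\sin\frac12(\theta-\theta_l')}{\sin\frac12(\theta-\theta_l)},\qquad\sum_l(\theta_l'-\theta_l)=\omega.$$

The normalization and the second relation follow from $\theta\to\pm i\infty$. This is a bijection between $(w,\omega)$ and interlacing configurations.

Put $\Pi=\prod_{j,l}|\sin\frac12(\theta_l'-\theta_j)|$. Taking residues gives $\prod_jv_j=\Pi/\mathcal D(\theta)^2$ and $\partial v_j/\partial\theta_l'=\frac12v_j\cot\frac12(\theta_l'-\theta_j)$. The trigonometric Cauchy determinant is

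$$\big|\det\cot\tfrac12(\theta_l'-\theta_j)\big|=|\cos\tfrac\omega2|\,\mathcal D(\theta)\mathcal D(\theta')/\Pi.$$

Since $dv=\frac12|\cos\frac\omega2|S^{n-1}dw\,d\omega$, we get $S^{n-1}dw\,d\omega\propto\mathcal D(\theta')\mathcal D(\theta)^{-1}d\theta'$. For $\sigma=1/2$ the joint law is therefore

$$\mathcal D(\theta)^4\prod_jv_j\;S^{n-1}dw\,d\omega\,d\theta\ \propto\ \mathcal D(\theta)\,\mathcal D(\theta')\,\Pi\;d\theta\,d\theta'.$$

This is the orthogonal weight of the union. ∎

The convergence in [15] concerns fixed $n$ and $\rho\to1$. To keep $T$ proportional to $N$, we need an estimate that is uniform in $n$.

**Lemma 2.** *Fix $u\in(0,1)$ with $\sigma(1+u)<1$. Put $\chi=\sigma u(1+u)<u$ and $\varepsilon=1-\rho^2$. If $(n+1)\varepsilon\le2$, then*

$$\mathbb E\lambda_n(\mu_\rho)\le\kappa_n\big[1+C((n+1)\varepsilon)^{u-\chi}\big],$$

*where $C$ depends only on $\sigma$ and $u$.*

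*Proof.* Realize $\mu_\rho$ as in (c), and use the trial polynomial $\Phi_n^*(\rho z)$. Rotation invariance and Fatou's lemma give

$$\mathbb E\lambda_n(\mu_\rho)\le\varepsilon^\sigma\liminf_{M\to\infty}\mathbb E|\Phi_n^*(\rho)/\Phi_M^*(\rho)|^2.\tag{12}$$

For large $M$, set $R_M=1$ and $f_M=0$, and define backwards

$$R_j=R_{j+1}(1+\bar\alpha_j\rho f_{j+1}),\qquad f_j=\frac{\alpha_j+\rho f_{j+1}}{1+\bar\alpha_j\rho f_{j+1}}.$$

By (3), $\Phi_M^*=R_j(\Phi_j^*-\rho f_j\Phi_j)$ at $z=\rho$. Abbreviate

$$W_j=|R_j|^{-2},\qquad x_j=|f_j|^2,\qquad y_j=1-x_j,\qquad y_j'=1-\rho^2x_j.$$

A common rotation of $\alpha_j,\alpha_{j+1},\dots$ rotates $f_j$ and fixes $R_j$. Averaging over this rotation, and using $|\Phi_n|\le|\Phi_n^*|$ in the disc, we find

$$\mathbb E|\Phi_n^*(\rho)/\Phi_M^*(\rho)|^2\le\mathbb E[W_n/y_n],\qquad\mathbb E|\Phi_M^*(\rho)|^{-2}=\mathbb E[W_0/y_0'].\tag{13}$$

Let $\mathbb E_j$ be the average over $\alpha_j$ alone. Since $y_j=(1-|\alpha_j|^2)y_{j+1}'|1+\bar\alpha_j\rho f_{j+1}|^{-2}$, we have

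$$\mathbb E_j\frac{W_j}{y_j}=\frac{\kappa_j}{\kappa_{j+1}}\frac{W_{j+1}}{y'_{j+1}},\qquad\mathbb E_j\frac{W_j}{y_j^{1+u}}\le\vartheta_j\frac{\kappa_j}{\kappa_{j+1}}\frac{W_{j+1}}{(y'_{j+1})^{1+u}},\tag{14}$$

where

$$\vartheta_j=\Big(1-\frac1{b_j}\Big)\,\mathbb E\Big[(1-|\alpha_j|^2)^{-1-u}\sum_{l\ge0}\binom ul^2|\alpha_j|^{2l}\Big]=1+\frac{\chi}{j+1}+O((j+1)^{-2}).$$

These numbers are finite because $b_j>1+u$, and they are at least 1.

We first bound $\Gamma_j=\mathbb E[W_jy_j^{-1-u}]$. Put $X_j=\mathbb EW_j$ and $Y_j=\mathbb E[W_jx_jy_j^{-2}]$, and note that

$$W_jx_jy_j^{-2}=W_{j+1}|\alpha_j+\rho f_{j+1}|^2(1-|\alpha_j|^2)^{-2}(y'_{j+1})^{-2}.$$

We use $\mathbb E(1-|\alpha_j|^2)^{-p}=b_j/(b_j-p)$ and $y^{-2}\le1+2xy^{-2}$. For $j\ge m:=\lceil14/\varepsilon\rceil$ they give

$$X_j\le X_{j+1}+\frac1jY_{j+1},\qquad Y_j\le\frac2jX_{j+1}+\Big(1-\varepsilon+\frac7j\Big)Y_{j+1}\le\frac2jX_{j+1}+\Big(1-\frac\varepsilon2\Big)Y_{j+1}.$$

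Thus $L_j=X_j+4Y_j/(j\varepsilon)$ satisfies $L_j\le(1+8/(j^2\varepsilon))L_{j+1}$, with $L_M=1$. It follows that $L_m\le e$, and hence $\Gamma_m\le X_m+2Y_m\le C$. Iterating the second part of (14), with $y'\ge y$, yields

$$\Gamma_j\le C\kappa_j\,\varepsilon^{-\sigma}((j+1)\varepsilon)^{-\chi}\qquad(0\le j\le m),\tag{15}$$

uniformly in $M$.

By (3) and the mean value property, $1/\Phi_M^*(\rho)$ is a martingale in $M$. By (13) and (15) it is bounded in $L^2$. Therefore (c) gives

$$\mathbb E[W_0/y_0']\le\mathbb E|\Phi_\infty^*(\rho)|^{-2}=\varepsilon^{-\sigma}.\tag{16}$$

It remains to carry this bound from index $0$ to index $n$. Define $\ell_0=1$ and $\ell_{j+1}=\vartheta_j\ell_j+(j+2)^{u-1}$. Since $\chi<u$, we have $(j+1)^u\le\ell_j\le C(j+1)^u$. Put

$$\psi_j(y)=y^{-1}\big(1-\ell_j(\varepsilon/y)^u\big)_+.$$

We claim that

$$\mathbb E_j[W_j\psi_j(y_j)]\ge\frac{\kappa_j}{\kappa_{j+1}}W_{j+1}\psi_{j+1}(y_{j+1}).$$

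Write $y=y_{j+1}$ and $y'=y'_{j+1}$, so that $y\le y'\le y+\varepsilon$. If $y\le(j+2)\varepsilon$, the right side vanishes. Otherwise $\varepsilon/y\le(j+2)^{u-1}(\varepsilon/y)^u$, and so

$$\frac1{y'}-\frac{\vartheta_j\ell_j\varepsilon^u}{(y')^{1+u}}\ge\frac1y\Big(1-\frac\varepsilon y-\vartheta_j\ell_j\frac{\varepsilon^u}{y^u}\Big)\ge\frac1y\Big(1-\ell_{j+1}\frac{\varepsilon^u}{y^u}\Big).$$

The claim follows from (14), because its left side is also nonnegative. In the same way $1/y_0'\ge\psi_0(y_0)$. With (16) we arrive at

$$\kappa_n\varepsilon^{-\sigma}\ge\mathbb E[W_n\psi_n(y_n)]\ge\mathbb E[W_n/y_n]-\ell_n\varepsilon^u\Gamma_n.$$

Now (12), (13) and (15) give the lemma. ∎

*Proof of Theorem 2.* We begin by splitting off the non-universal part of the orbit sum, as Saksman and Webb did for primes [19].

Let $c_m=\sum_{T_\gamma=m}A_{\gamma1}e^{i\varphi_\gamma}$. Smooth a 1-Lipschitz test function on a scale $t$, and replace the summands one at a time by Gaussians of equal covariance. The total error is $O(t+t^{-2}\sum|A_{\gamma1}|^3)$. By (9) and Kantorovich duality, we can therefore couple $c_m$ to $\xi_m$, independently for different $m$, so that $\mathbb E|c_m-\xi_m|\le Ce^{-c_0m/3}$.

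By the last condition in (9), the coefficients contributed by repetitions have summable expected moduli. Hence

$$\log Z(z)=-\sum_m\xi_mz^m-V(z),$$

where $V(0)=0$ and the Taylor series of $V$ almost surely converges absolutely on the closed disc. We may thus normalize $\nu=|D|^2\mu_\rho$, with $D(z)=e^{aV(\rho z)}$.

Let $\mathcal F$ be generated by the phases and the $\xi_m$. Take independent copies $\xi_m'$, and build $\mu$ from the Gaussians $\rho^m\xi_m+(1-\rho^{2m})^{1/2}\xi'_m$. The conditional mean of its regularization at radius $r$ is $\mu_{r\rho}$. By $L^1$ convergence,

$$\mathbb E[\mu\mid\mathcal F]=\mu_\rho.\tag{17}$$

Next we compare the phases of $\nu$ and $\mu$. Let $d=\lfloor\sqrt n\rfloor$ and $n'=n+d$, and let $Q_\pm$ be the Taylor polynomials of $D^{\pm1}$ of degree $d$. The series of $e^{\pm aV}$ converge absolutely. Hence there are numbers $\zeta_N\to0$ and events $\Omega_N\in\mathcal F$, with probability tending to 1, on which $|Q_\pm D^{\mp1}-1|\le\zeta_N<1$ throughout the closed disc.

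On $\Omega_N$, trial polynomials and (17) give

$$\lambda_{n-1}(\nu)\le(1+\zeta_N)^2\lambda_{n-1-d}(\mu_\rho),\tag{18}$$

$$\mathbb E[\lambda_{j+d}(\mu)\mid\mathcal F]\le\mathbb E\Big[\int|Q_+\Phi_j^{*\nu}|^2d\mu\ \Big|\ \mathcal F\Big]\le(1+\zeta_N)^2\lambda_j(\nu).\tag{19}$$

For (18), the trial polynomial is $Q_-$ times the minimizer for $\mu_\rho$. Since $n\varepsilon\le2/\tau$, Lemma 2 bounds the mean of the right side of (18) by $\kappa_n(1+\delta+o(1))$, where $\delta=C\tau^{-(u-\chi)}$. We may assume $\delta\le1$.

Put $F=Q_+\Phi_{n-1}^{*\nu}/\Phi_{n'-1}^{*\mu}$. Apply (4) for $\mu$, and then (19), (18) and (11). The result is

$$\mathbb E\big[\lambda_{n'-1}(\mu)\langle|F-1|^2\rangle;\ \Omega_N\big]\le\kappa_n(\delta+o(1)).$$

The same bound holds for the mean on $\Omega_N$ of $\lambda_{n-1}(\nu)-\lambda_n(\nu)=|\alpha_{n-1}^\nu|^2\lambda_{n-1}(\nu)$. By (11) and (19), both $\lambda_{n'-1}(\mu)$ and $\lambda_{n-1}(\nu)$ exceed $\kappa_n/2$ with probability tending to 1. Consequently

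$$\mathbb E\min\big(1,\langle|F-1|^2\rangle\big)\le2\delta+o(1),\qquad\mathbb E|\alpha_{n-1}^\nu|^2\le2\delta+o(1).\tag{20}$$

On $\Omega_N$, the function $F$ is analytic and zero-free on the closed disc, with $F(0)=1$. Hence $\langle|\log|F||\rangle=2\langle\log_+|F|\rangle\le2\langle|F-1|^2\rangle^{1/2}$. Kolmogorov's inequality for conjugate functions then gives

$$\langle|\operatorname{Im}\log F|^{1/2}\rangle\le C\langle|F-1|^2\rangle^{1/4}.$$

This controls the continuous phase, so no multiples of $2\pi$ are lost. Now

$$\Psi_n^\nu-\Psi_{n'}^\mu=-\theta d+2\operatorname{Im}\log Q_+-2\operatorname{Im}\log F.$$

The first two terms have increments $o(1)$ over arcs of length $h$, because $d/N\to0$ and $V$ is uniformly continuous. With (20), we obtain

$$\mathbb E\big\langle\min(1,|\Delta\Psi_n^\nu-\Delta\Psi_{n'}^\mu|)\big\rangle\le C\delta^{1/4}+o(1).\tag{21}$$

We now pass to spacings. Lemma 1 constructs from $\Psi^\mu_{n'}$ a circular ensemble of $qn'=N+o(N)$ points. Its index is $\beta'=1$ if $q=2$, and $\beta'=2/\sigma$ if $q=1$. In the first case $\mathbb E|\omega-\pi|\to0$. Apply the argument leading to (8) to both spectra. By (20) and (21), $J(s)$ differs in $L^1$ by at most $C(k+1)\delta^{1/4}+o(1)$ from the $\eta$-average of the quantity $G$ in (6) for this ensemble.

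The mean of $G$ tends to $J_{\beta'}(s):=\int_0^s(1-I_{\beta'}(k,s'))\,ds'$ by the local limit [14]. To bound its variance, use the gaps $t_j=\theta_{j+1}-\theta_j$ as coordinates. The negative logarithm of the density is a sum of convex terms, and neighboring pairs alone contribute a Hessian of at least $\beta'\operatorname{diag}(t_j^{-2})$. By (6), $|\partial G/\partial t_j|\le(k+1)/2\pi$. The Brascamp–Lieb inequality [20] gives

$$\operatorname{Var}G\le\frac{(k+1)^2}{4\pi^2\beta'}\,\mathbb E\sum_jt_j^2\to0.$$

Here $\sum_jt_j^2/2\pi$ is the mean length of the gap containing a random point, which vanishes by the local limit. We have shown that

$$\limsup_{N\to\infty}\mathbb E|J(s)-J_{\beta'}(s)|\le C(k+1)\delta^{1/4}.\tag{22}$$

For $\beta=1,2,4$, the function $I_\beta(k,\cdot)$ is Lipschitz, since its density is at most the bounded two-point function. By monotonicity, $1-I(k,s;T)$ lies between the forward and backward difference quotients of $J$ with step $t$. If $s<t$, we use the upper bound 1 in place of the backward quotient.

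In the time-reversal invariant classes $\beta'=\beta$, so (22) gives an error $O(t+\delta^{1/4}/t)$. Choose $t=\delta^{1/8}$. With $\sigma=u=1/2$ we have $u-\chi=1/8$, which proves (10).

If $T/N\to\infty$, we may let $\delta\to0$. Then (7), (20) and (21) couple the counts of the two spectra, in any finite family of unfolded intervals, so that they agree with probability tending to 1. This proves convergence to $\mathrm{Sine}_\beta$.

In the unitary class $\beta'=2/a^2$. The processes $\mathrm{Sine}_{\beta'}$ can be coupled so that their points depend continuously on $\beta'$ [14, Thm. 3]. Hence $J_{\beta'}\to J_2$ as $a\uparrow1$, and the same difference quotients complete the proof. ∎

We finally compare this with earlier methods. The calculations of [5,7] average exponentials or step functions of the linear sum (2). The Riemann–Siegel resummation [21] makes the secular function real, but it does not force its zeros to be real. Condition (5) enforces a real spectrum with the correct number of levels. In the orthogonal class, Theorem 2 shows that this nonlinear step already produces the full GOE process, for which the expansions of [10–12] require correlated pairs.

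The scope of the result should be kept in mind. Theorems 1 and 2 apply one rule to two different inputs. Independence of the phases is an assumption, and the traces of an actual unitary matrix are not independent up to times beyond $N$. Theorem 2 is therefore not a proof of the conjecture of [1]. We have also not treated flows, odd $N$ in the orthogonal class, or the endpoint $a=1$ in the unitary class.

In summary, we have given a quantization condition that is exact for exact traces and leads to the periodic-orbit formula (8). For uncorrelated orbits with time-reversal symmetry, it yields the RMT spacing distributions for all $k$ and $s$, with an error that decays as a power of the cut-off time measured in Heisenberg times. Within this model, the restrictions in [7] to large $k$ and to distances above the mean spacing are removed.

---

[1] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52** (1984) 1.

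[2] M. C. Gutzwiller, J. Math. Phys. **12** (1971) 343.

[3] M. V. Berry, Proc. R. Soc. London A **400** (1985) 229.

[4] J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A **17** (1984) 3429.

[5] E. B. Bogomolny and J. P. Keating, Phys. Rev. Lett. **77** (1996) 1472.

[6] R. Aurich, C. Matthies, M. Sieber and F. Steiner, Phys. Rev. Lett. **68** (1992) 1629.

[7] S. Keppeler, *Level spacings and periodic orbits*, Phys. Rev. E **64** (2001) 027201.

[8] J. B. French, P. A. Mello and A. Pandey, Ann. Phys. **113** (1978) 277. For the large-$k$ variance see P. Tian, R. Riser and E. Kanzieper, arXiv:2604.17150.

[9] T. Nagao and S. Müller, J. Phys. A **42** (2009) 375102.

[10] M. Sieber and K. Richter, Phys. Scr. **T90** (2001) 128.

[11] S. Müller, S. Heusler, A. Altland, P. Braun and F. Haake, *Periodic-orbit theory of universal level correlations in quantum chaos*, arXiv:0906.1960.

[12] S. Müller and M. Novaes, arXiv:1807.10136. For a review see S. Müller and M. Sieber, arXiv:2605.19019.

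[13] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, AMS (2005).

[14] B. Valkó and B. Virág, *Operator limit of the circular beta ensemble*, arXiv:1710.06988. The local limit is due to R. Killip and M. Stoiciu, Duke Math. J. **146** (2009) 361.

[15] R. Chhaibi and J. Najnudel, *On the circle, Gaussian multiplicative chaos and beta ensembles match exactly*, arXiv:1904.00578, Main Theorem and Proposition 3.1.

[16] R. Killip and I. Nenciu, *Matrix models for circular ensembles*, arXiv:math/0410034.

[17] M. L. Mehta and F. J. Dyson, J. Math. Phys. **4** (1963) 713.

[18] P. J. Forrester and E. M. Rains, *Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices*, arXiv:math/0505552.

[19] E. Saksman and C. Webb, Ann. Probab. **48** (2020) 2680.

[20] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22** (1976) 366.

[21] M. V. Berry and J. P. Keating, J. Phys. A **23** (1990) 4839.
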